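\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\dimH}{\dim_H}
\newcommand{\SL}{\mathrm{SL}(2,\mathbf{R})}
\newcommand{\M}{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title[The dimension gap for horocycle orbit closures]{A short proof of the dimension gap for Teichm\"uller horocycle flow orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Arana-Herrera's theorem that, on an $\SL$-invariant subvariety of Abelian or quadratic differentials, proper horocycle orbit closures and the set of non-equidistributing points have Hausdorff codimension at least half the polynomial mixing rate. Orbit closures are handled by one second moment inequality, which also bounds their box dimension. Non-equidistributing points are detected as singularities of an integrable function. A separate argument improves both codimension bounds to $1/2$, whatever the spectral gap.
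\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Chaika, Smillie, and Weiss \cite{CSW26} discovered that an orbit closure of the Teichm\"uller horocycle flow can have fractional Hausdorff dimension. Arana-Herrera \cite{AH21} then proved that this dimension cannot approach that of the ambient space. The purpose of this paper is to give a simpler proof of his result, with the same constant.

Throughout, an $\SL$-invariant subvariety $\M$ is an $\SL$-orbit closure in a stratum of unit area Abelian or quadratic differentials. We write $\beta$ for its real dimension, $\mu$ for its affine probability measure, and $U := \{u_t\}_{t \in \mathbf{R}}$ for the horocycle flow. A number $\gamma \in (0,1)$ is a \emph{mixing rate} of $\M$ if, for all smooth, compactly supported $f \colon \M \to \mathbf{R}$,
\[
\int_\M f \cdot (f \circ u_t) \, d\mu = \mu(f)^2 + O_f(t^{-\gamma}) \quad \text{as } t \to \infty.
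\]
Every $\M$ has a mixing rate, by theorems of Avila and Gou\"ezel \cite{AG13} and Ratner \cite{Rat87}.

\begin{theorem}
\label{theo:closure}
Let $\gamma$ be a mixing rate of $\M$ and $Z \subsetneq \M$ be a closed $U$-invariant set, for instance a proper orbit closure. Then
\[
\dimH(Z) \leq \beta - \gamma/2.
\]
The same bound holds for the upper box dimension of every compact subset of $Z$.
\end{theorem}

Denote by $E(\M)$ the set of $x \in \M$ whose orbit does not equidistribute, i.e., for which $\frac{1}{T}\int_0^T f(u_t.x)\,dt$ fails to converge to $\mu(f)$ for some $f \in \mathcal{C}_c(\M)$.

\begin{theorem}
\label{theo:equi}
Let $\gamma$ be a mixing rate of $\M$. Then
\[
\dimH(E(\M)) \leq \beta - \gamma/2.
\]
\end{theorem}

Apart from the assertion on box dimension, these are the main theorems of \cite{AH21} in their precise form. The proof there follows Katz \cite{Kat21} and Bourgain \cite{Bou89}. It passes to lacunary sequences of times, introduces an auxiliary rate of equidistribution, shows that the points violating this rate cluster, counts separated sets at each time, and computes the critical exponent of the resulting series. Theorem \ref{theo:closure} is then obtained from Theorem \ref{theo:equi}.

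We keep the two estimates underlying \cite{AH21} and \cite{Kat21}, namely the decay of the variance of orbit averages and the polynomial divergence of orbits, but combine them more directly. For Theorem \ref{theo:closure} no ergodic theorem is needed. A test function supported away from $Z$ has orbit average exactly zero near $Z$, so the variance bounds the measure of a neighborhood of $Z$. For Theorem \ref{theo:equi} we integrate the squared deviations over all times. This produces one integrable function which blows up at a definite rate around every bad point, and an integrable function can only do so on a set of small dimension. In particular, no sequence of times and no auxiliary rate of equidistribution appears.

Both steps of the second argument have classical models. Summing second moments over all times is the idea of the criterion of Davenport, Erd\H{o}s, and LeVeque \cite{DEL63}, and the final step is the usual density estimate for integrable functions \cite[\S 2.4.3]{EG92}. Dimension bounds of this type for uniform distribution modulo one go back to Erd\H{o}s and Taylor \cite{ET57}.

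The test function in the first argument need not be positive. Exploiting this leads to the following improvement, which we have not found in the literature. It is proved last and plays no role in the proofs of Theorems \ref{theo:closure} and \ref{theo:equi}.

\begin{theorem}
\label{theo:half}
For every $\M$, Theorems \ref{theo:closure} and \ref{theo:equi} hold with $\beta - 1/2$ in place of $\beta - \gamma/2$.
\end{theorem}

On homogeneous spaces, bounds independent of the spectral gap are due to Katz \cite{Kat21}. His proof relies on the equidistribution theorems of Dani--Smillie and Ratner, whose analogues fail on strata \cite{CSW26}. We instead cancel the small eigenvalues with a differential operator, a familiar device in spectral theory (see for instance \cite{AM23}). We also use the relation between the Casimir operator and the geodesic flow on horocycle-invariant distributions, as in Flaminio and Forni \cite{FF03}.

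\subsection*{Open questions.} One always has $\dimH(E(\M)) \geq \beta - 1$; see the end of \S 3.

\begin{question}
Is $\dimH(E(\M)) = \beta - 1$ for every $\M$?
\end{question}

\subsection*{Outline of the paper.} Both dimension estimates are proved in \S 2, for flows on metric spaces. In \S 3 we check their hypotheses for the Teichm\"uller horocycle flow and deduce the three theorems above.

\section{Flows with polynomial decay of correlations}

\subsection*{Outline of this section.} We prove abstract versions of Theorems \ref{theo:closure} and \ref{theo:equi}. The only outside result used is the Vitali covering lemma.

\subsection*{Statement of main results.} Let $\{\phi_t\}_{t \in \mathbf{R}}$ be a continuous flow on a $\sigma$-compact metric space $(X,d)$, preserving a Borel probability measure $\mu$. Fix $\gamma \in (0,1)$ and $\alpha, \beta > 0$ with $\beta \geq \gamma/\alpha$. We make two assumptions. First, there is $L > 0$ such that
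\begin{equation}
\label{eq:div}
d(\phi_t.x,\phi_t.y) \leq L \, T^\alpha \, d(x,y) \qquad (x,y \in X,\ T \geq 1,\ 0 \leq t \leq T).
\end{equation}
Second, for each compact $K \subseteq X$ there is $c > 0$ such that open balls satisfy
\begin{equation}
\label{eq:ball}
\mu(B(x,r)) \geq c \, r^\beta \qquad (x \in K,\ 0 < r < 1).
\end{equation}
Call a bounded Lipschitz function $f \colon X \to \mathbf{R}$ \emph{$\gamma$-mixing} if, for some $C > 0$, the function $\bar f := f - \mu(f)$ satisfies
\[
|\langle \bar f, \bar f \circ \phi_t \rangle_{L^2(\mu)}| \leq C \, t^{-\gamma} \qquad (t > 0).
\]
This is automatic for $t \leq 1$. We write $A \ll B$ when $A/B$ is bounded independently of the time $T$ and the radius $r$.

\begin{theorem}
\label{theo:tube}
Let $Z \subseteq X$ be a closed invariant set. Suppose some $\gamma$-mixing function $f$ has $\mu(f) \neq 0$ and $d(Z,\supp f) > 0$. Then compact subsets of $Z$ have upper box dimension at most $\beta - \gamma/\alpha$, and $\dimH(Z) \leq \beta - \gamma/\alpha$.
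\end{theorem}

\begin{theorem}
\label{theo:sing}
Let $\mathcal{F}$ be a countable family of $\gamma$-mixing functions. For all $x$ outside a set of Hausdorff dimension at most $\beta - \gamma/\alpha$, and all $f$ in the sup-norm closure of $\mathcal{F}$,
\begin{equation}
\label{eq:conv}
\lim_{T \to \infty} \frac{1}{T} \int_0^T f(\phi_t.x) \, dt = \mu(f).
\end{equation}
\end{theorem}

\subsection*{Second moments.} Given a $\gamma$-mixing function $f$, set
\[
I_T(x) := \int_0^T \bar f(\phi_t.x) \, dt.
\]
Expanding the square and using the invariance of $\mu$ gives the standard bound
\begin{equation}
\label{eq:var}
\int_X I_T^2 \, d\mu = \int_0^T \!\! \int_0^T \langle \bar f, \bar f \circ \phi_{|t-t'|} \rangle \, dt \, dt' \leq 2T \int_0^T C\, t^{-\gamma} \, dt \ll T^{2-\gamma}.
\end{equation}

\subsection*{Proofs of the main results.} The two proofs are independent of each other.

\begin{proof}[Proof of Theorem \ref{theo:tube}]
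Let $\eta := d(Z,\supp f)$ and let $Z_r$ be the open $r$-neighborhood of $Z$. For small $r$ define $T \geq 1$ by $L T^\alpha r = \eta$. If $y \in Z_r$, then by \eqref{eq:div} the point $\phi_t.y$ lies in $Z_\eta$, where $f$ vanishes, for all $0 \leq t \leq T$. Hence $I_T = -T\mu(f)$ on $Z_r$, and \eqref{eq:var} gives
\[
\mu(Z_r) \ll T^{-\gamma} \ll r^{\gamma/\alpha}.
\]
Let $K \subseteq Z$ be compact. By \eqref{eq:ball}, a disjoint family of balls of radius $r$ centered in $K$ has $\ll r^{\gamma/\alpha - \beta}$ members. The doubles of the balls in a maximal such family cover $K$, which gives the bound on box dimension. Since $Z$ is a countable union of compact sets, the bound on $\dimH(Z)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sing}]
Property \eqref{eq:conv} passes to uniform limits and $\mathcal{F}$ is countable. It is therefore enough to bound the dimension of the set $E$ where \eqref{eq:conv} fails for a single $f \in \mathcal{F}$. Rescale $f$ so that $|\bar f| \leq 1$ and $f$ is $L^{-1}$-Lipschitz. By \eqref{eq:div},
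\begin{equation}
\label{eq:osc}
|I_S(y) - I_T(x)| \leq (T - S) + T^{\alpha+1} \, d(x,y) \qquad (1 \leq S \leq T).
\end{equation}
Fix $s > \beta - \gamma/\alpha$ and choose $\theta \in (0,\gamma)$ with $s > \beta - \theta/\alpha$. By \eqref{eq:var}, the function
\[
G(y) := \int_1^\infty I_S(y)^2 \, S^{\theta - 3} \, dS
\]
is $\mu$-integrable.

Let $x \in E$. There are $\epsilon \in (0,1/3)$ and arbitrarily large $T$ with $|I_T(x)| \geq 3\epsilon T$. For such $T$ put $r := \epsilon T^{-\alpha}$. By \eqref{eq:osc}, we have $|I_S(y)| \geq \epsilon T$ whenever $y \in B(x,r)$ and $(1-\epsilon)T \leq S \leq T$. Thus on $B(x,r)$,
\[
G \geq \epsilon T \cdot (\epsilon T)^2 \cdot T^{\theta-3} = \epsilon^{3 + \theta/\alpha} \, r^{-\theta/\alpha}.
\]
Now use \eqref{eq:ball} with $K = \{x\}$. As $s > \beta - \theta/\alpha$, we find that every $x \in E$ admits arbitrarily small radii $r$ with
\begin{equation}
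\label{eq:heavy}
\int_{B(x,r)} G \, d\mu \geq r^s.
\end{equation}

Given $\rho > 0$, the balls of radius less than $\rho$ satisfying \eqref{eq:heavy} therefore cover $E$. The Vitali covering lemma \cite[Theorem 1.2]{Hei01} selects countably many disjoint ones $B(x_i,r_i)$ such that the balls $B(x_i,5r_i)$ still cover $E$. Then
\[
\sum_i (10 r_i)^s \leq 10^s \int_X G \, d\mu.
\]
The right side does not depend on $\rho$, so $\mathcal{H}^s(E) < \infty$ and $\dimH(E) \leq s$.
\end{proof}

\section{The Teichm\"uller horocycle flow}

\subsection*{Outline of this section.} We verify \eqref{eq:div} with $\alpha = 2$ and \eqref{eq:ball}, and recall the known results on mixing. Theorems \ref{theo:closure} and \ref{theo:equi} follow at once. We then prove Theorem \ref{theo:half}.

For quadratic differentials, periods and saddle connections are taken on the holonomy double cover, as in \cite[\S 2]{AG13}; no other change is needed. By $\mathcal{C}_c^\infty(\M)$ we mean the restrictions to $\M$ of compactly supported functions on the stratum that are smooth in period coordinates. This space is dense in $\mathcal{C}_c(\M)$, which is separable in the sup-norm.

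\subsection*{The AGY metric.} In period coordinates, a tangent vector $v$ at $x \in \M$ is a relative cohomology class with values in $\mathbf{R}^2$. Set
\[
\|v\|_x := \sup_\ell \frac{|v(\ell)|}{|\hol_x(\ell)|},
\]
where $\ell$ ranges over the saddle connections of $x$. Avila, Gou\"ezel, and Yoccoz \cite[\S 2.2.2]{AGY06} proved that this is a norm which depends continuously on $x$. Let $d$ be the associated path metric on $\M$. Functions in $\mathcal{C}_c^\infty(\M)$ have bounded differential, so they are Lipschitz for $d$. The next estimate is well known; compare \cite[\S 2]{CSW26}.

\begin{proposition}
\label{prop:div}
The flow $U$ satisfies \eqref{eq:div} with $\alpha = 2$ and $L = 4$.
\end{proposition}

\begin{proof}
A matrix $g \in \SL$ carries the saddle connections of $x$ bijectively to those of $g.x$, and it multiplies both $v(\ell)$ and $\hol_x(\ell)$ by $g$. So its derivative has norm at most $\|g\| \, \|g^{-1}\| = \|g\|^2$, and $g$ is $\|g\|^2$-Lipschitz. Finally, $\|u_t\| \leq 1 + t \leq 2T$.
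\end{proof}

\subsection*{Affine measures.} We use the following description, due to Eskin, Mirzakhani, and Mohammadi \cite{EM18,EMM15}; see \cite{SY26} for a treatment of orbifold points and self-intersections. In a period chart, $\M$ is a finite union of $\beta$-dimensional sheets, each the unit area locus of a linear subspace. The measure $\mu$ has a smooth positive density on each sheet, and it is $\SL$-invariant and ergodic.

\begin{proposition}
\label{prop:ball}
The measure $\mu$ satisfies \eqref{eq:ball}. In particular, it has full support.
\end{proposition}

\begin{proof}
Let $D_R \subseteq \mathbf{R}^\beta$ be the closed ball of radius $R$ about the origin. A compact subset of $\M$ is covered by finitely many sets $\psi(D_1)$, where $\psi \colon D_2 \to \M$ smoothly parametrizes a piece of a sheet and $\psi_* \Leb \leq C \mu$. By continuity of the norm, $\psi$ is $\Lambda$-Lipschitz for some $\Lambda \geq 1$. For $p \in D_1$ and $r < 1$ this gives $C \mu(B(\psi(p),r)) \geq \Leb(D_{r/\Lambda})$.
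\end{proof}

\subsection*{Spectral gap.} Let $\Omega$ be the Casimir operator of $\SL$, normalized to act as the nonnegative hyperbolic Laplacian on $\mathrm{SO}(2)$-invariant vectors. For $\delta \in (0,1)$ put $J_\delta := (0,(1-\delta^2)/4)$. We quote the two theorems that also supply the mixing in \cite{AH21}.

\begin{theorem}[{Avila--Gou\"ezel \cite[Main Theorem and \S 2]{AG13}}]
\label{theo:AG}
For every $\delta \in (0,1)$, the spectrum of $\Omega$ on $L^2(\M,\mu)$ meets $J_\delta$ in a finite set.
\end{theorem}

\begin{theorem}[{Ratner \cite{Rat87}; see also \cite[Theorem 2]{Mat13}}]
\label{theo:Ratner}
Let $\pi$ be a unitary representation of $\SL$ with no nonzero invariant vectors, in which the spectrum of $\Omega$ misses $J_\delta$. If $w$ is a smooth vector and $0 < \gamma < 1 - \delta$, then $\langle \pi(u_t) w, w \rangle = O(t^{-\gamma})$ as $t \to \infty$.
\end{theorem}

This is often stated for $g_\tau := \operatorname{diag}(e^\tau,e^{-\tau})$, as a bound $O(\tau e^{-(1-\delta)\tau})$ which is uniform when the two vectors are rotated. To pass to $u_t$, write $u_t = k g_\tau k'$ with $k,k' \in \mathrm{SO}(2)$ and $e^\tau = \|u_t\| \geq t$.

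For $\delta$ close to $1$, Theorem \ref{theo:AG} shows that the spectrum misses $J_\delta$. Applying Theorem \ref{theo:Ratner} to the space $L_0^2(\M,\mu)$ of functions of mean zero, we see that $\M$ has a mixing rate.

\subsection*{Proofs of the main results.} By Propositions \ref{prop:div} and \ref{prop:ball}, the results of \S 2 apply to $U$ with $\alpha = 2$. If $\gamma$ is a mixing rate, every function in $\mathcal{C}_c^\infty(\M)$ is $\gamma$-mixing.

\begin{proof}[Proof of Theorem \ref{theo:closure}]
Choose a nonzero $f \geq 0$ in $\mathcal{C}_c^\infty(\M)$ supported in the open set $\M \setminus Z$. Then $\mu(f) > 0$ and $d(Z,\supp f) > 0$, so Theorem \ref{theo:tube} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:equi}]
Apply Theorem \ref{theo:sing} to a countable family $\mathcal{F} \subseteq \mathcal{C}_c^\infty(\M)$ which is dense in $\mathcal{C}_c(\M)$.
\end{proof}

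\subsection*{A gap independent of the subvariety.} Let $\partial_g$, $\partial_u$, $\partial_v$ denote differentiation along the flows of $g_\tau$, of $u_t$, and of the transpose of $u_t$. Since $\partial_v \partial_u = \partial_u \partial_v + \partial_g$, on $\mathcal{C}_c^\infty(\M)$ we have
\begin{equation}
\label{eq:casimir}
\Omega = -\tfrac14 \left(\partial_g^2 + 2\partial_u\partial_v + 2 \partial_v \partial_u\right) = -\tfrac14 \left(\partial_g^2 + 2 \partial_g\right) - \partial_u \partial_v.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:half}]
It suffices to prove the bounds $\beta - \gamma/2$ for an arbitrary $\gamma \in (0,1)$, whether or not it is a mixing rate. Fix $\delta \in (0,1-\gamma)$. Let $\lambda_1,\dots,\lambda_n$ be the distinct points of the spectrum of $\Omega$ in $J_\delta$, and set
\[
P(z) := \prod_{j=1}^n (1 - z/\lambda_j).
\]
Let $h \in \mathcal{C}_c^\infty(\M)$ and $f := P(\Omega)h$. Since $\Omega$ is a differential operator, $\supp f \subseteq \supp h$. Since $P(0) = 1$ and $\mu$ is invariant, $\mu(f) = \mu(h)$. Moreover $\bar f = P(\Omega)\bar h$ is orthogonal to the eigenspaces of the $\lambda_j$. The orthogonal complement of these eigenspaces in $L^2_0(\M,\mu)$ is a subrepresentation whose spectrum misses $J_\delta$. By Theorem \ref{theo:Ratner}, $f$ is $\gamma$-mixing.

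If $Z \subsetneq \M$ is closed and invariant, take a nonzero $h \geq 0$ supported in $\M \setminus Z$. Theorem \ref{theo:tube} applied to $f$ gives the bounds for $Z$.

Next apply Theorem \ref{theo:sing} to a countable dense subset of $P(\Omega)\,\mathcal{C}_c^\infty(\M)$, and let $x$ lie outside the exceptional set. We must show that $x \notin E(\M)$. By weak-$*$ compactness, it is enough to show that every weak-$*$ limit $\nu$ of the orbit averages of $x$ equals $\mu$. Such a $\nu$ is $U$-invariant, has mass at most $1$, and satisfies
\begin{equation}
\label{eq:nu}
\nu(P(\Omega)h) = \mu(h) \qquad (h \in \mathcal{C}_c^\infty(\M)).
\end{equation}
By $U$-invariance, $\nu$ annihilates the term $\partial_u\partial_v$ in \eqref{eq:casimir}. As $\Omega$ commutes with the action, it follows that for all $h \in \mathcal{C}_c^\infty(\M)$,
\[
\nu((\Omega h) \circ g_\tau) = D\,\nu(h \circ g_\tau), \qquad D := -\frac14 \left( \frac{d^2}{d\tau^2} + 2 \frac{d}{d\tau} \right).
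\]
Iterating this identity and applying \eqref{eq:nu} to $h \circ g_\tau$, we find that the function $w(\tau) := \nu(h \circ g_\tau) - \mu(h)$ solves $P(D)w = 0$. The characteristic roots $-1 \pm \sqrt{1 - 4\lambda_j}$ of this equation are real, simple, and nonzero. But $w$ is bounded on $\mathbf{R}$, so $w = 0$. Taking $\tau = 0$ gives $\nu = \mu$.
\end{proof}

\subsection*{Further remarks.} The constant $1/2$ in the bound for $E(\M)$ cannot be raised above $1$. Indeed, for $R > 0$, the surfaces in $\M$ with a horizontal saddle connection of length at most $R$ form a closed $U$-invariant set. This set is proper, because a surface has only countably many saddle connection directions, so it is contained in $E(\M)$. For large $R$ it contains a piece of a hypersurface $\{\operatorname{Im} \hol(\ell) = 0\}$ of $\M$. Hence $\dimH(E(\M)) \geq \beta - 1$.

The box dimension bound shows that proper orbit closures also have packing dimension at most $\beta - 1/2$. There is no such bound for $E(\M)$: in the stratum $\mathcal{H}(1,1)$ this set contains a dense $G_\delta$ \cite{CSW26}, and so has full packing dimension.

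\end{document}
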